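\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\spa}{\mathsf{sp}}
\newcommand{\cri}{\mathsf{cr}}
\newcommand{\den}{\mathsf{de}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Lower large deviations for geometric functionals\\ by a direct change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three lower large deviation theorems of Hirsch and Willhalm for geometric functionals of a Poisson process. In the sparse and dense regimes we compute the Laplace transform of the untruncated functional. The main step is one Mecke identity in the first case and one application of Jensen's inequality in the second. This removes both the sprinkling constructions and the measure-valued large deviation principles behind the original proofs. In the critical regime, where a sprinkling is part of the hypotheses, a direct entropy argument replaces the process-level large deviation principle.
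\end{abstract}

\maketitle

\section{Introduction}

Many statistics of spatial random networks have upper and lower tails of different kinds. A single cluster or a single hole can make such a statistic very large, so its positive exponential moments may be infinite. To make it small, the configuration has to change throughout the window. General large deviation principles treat both tails at once, and therefore usually require bounded or nearly bounded scores.

Hirsch, Jahnel and T\'obi\'as \cite{HJT} obtained lower tails for unbounded scores by sprinkling. One truncates the score, applies a large deviation principle to the truncation, and then modifies the Poisson process at the places where the truncation matters. Hirsch and Willhalm \cite{HW} developed this method into three theorems, for the sparse, critical and dense regimes. The modification is delicate. In the dense regime, boxes are resampled one after another, subject to recursively defined bounds on conditional probabilities.

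Our starting point is that a nonnegative functional $Y$ always has negative exponential moments, and that these determine its lower tail in the sparse and dense regimes. Moreover, the weight $e^{-\theta Y}$ already penalizes the configurations that sprinkling is meant to repair. We use this to reprove all three theorems of \cite{HW}.
\begin{enumerate}
\item In the sparse regime, the Mecke formula gives an exact expression for the derivative of $\log\E e^{-\theta Y}$. A component with score $x$ enters through $1-e^{-\theta x}\le1$, however large $x$ is. No boxes are needed.
\item In the dense regime, we tilt each box of a grid independently. By Jensen's inequality, the interaction between boxes costs only a first moment.
\item In the critical regime, the hypotheses themselves describe a sprinkling, so we keep that step. The rest is a short entropy argument. The simplification is more modest here than in the other two regimes.
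\end{enumerate}
No large deviation principle is quoted. Besides elementary probability, we use the Mecke formula, Cayley's formula and textbook properties of relative entropy.

Section \ref{sec:model} states the theorems and compares the proofs with earlier work, and Section \ref{sec:examples} contains examples. Sections \ref{sec:critical}, \ref{sec:sparse} and \ref{sec:dense} treat the critical, sparse and dense regimes in turn.

\section{Model}\label{sec:model}

Let $\PP_n$ be a Poisson process of intensity $n$ on the flat torus $[0,1]^d$. We write $B_r(x)$ for a closed ball, $\kappa_d$ for the volume of the unit ball, $|U|$ for the volume of $U$, and $\varphi(U)$ for the number of points of a configuration $\varphi$ in $U$. All functions are assumed measurable. The Mecke formula \cite[Theorem 4.4]{LP} says that for $f\ge0$ and $j\ge1$,
\[
\E\sum_{\varphi\subseteq\PP_n,\ \#\varphi=j}f(\varphi,\PP_n\setminus\varphi)
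=\frac{n^j}{j!}\int \E f(\{x_1,\dots,x_j\},\PP_n)\dd x_1\cdots\mathrm dx_j .
\]

The sparse and dense theorems have the same form. Let $\tau$ be a finite measure on $(0,\infty)$. For a Radon measure $\sigma$ on $(0,\infty)$, put
\[
T(\sigma):=\int x\,\sigma(\mathrm dx),\qquad
h(\sigma\mid\tau):=\int(u\log u-u+1)\dd\tau\quad\text{if }\sigma=u\tau,
\]
and $h(\sigma\mid\tau):=\infty$ if $\sigma\not\ll\tau$. We say that $(H_n)$ has \emph{lower large deviations with speed $\rho_n$ and reference measure $\tau$} if, for every $a\in\R$,
\begin{align}
\limsup_{n\to\infty}\frac1{\rho_n}\log\P(H_n\le a)&\le-\inf_{\sigma\colon T(\sigma)\le a}h(\sigma\mid\tau),\label{eq:upper}\\
\liminf_{n\to\infty}\frac1{\rho_n}\log\P(H_n<a)&\ge-\inf_{\sigma\colon T(\sigma)<a}h(\sigma\mid\tau).\label{eq:lower}
\end{align}

\subsection{Sparse regime}

Let $\xi$ assign a score in $[0,\infty)$ to each finite subset of $\R^d$. Let $k_0$ be the least size of a set with positive score, and assume $1\le k_0<\infty$. Given radii $r_n>0$, let $\xi_n$ assign a score in $[0,\infty)$ to each finite subset of the torus, with $\xi_n(\varphi)=\xi(r_n^{-1}\varphi)$ whenever $\varphi$ is at distance more than $r_n$ from $\partial[0,1]^d$. Connectivity on the torus refers to the geometric graph with radius $r_n$. Set
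\[
\rho_n^\spa:=n^{k_0}r_n^{d(k_0-1)},\qquad
H_n^\spa:=\frac1{\rho_n^\spa}\sum_{\varphi\text{ component of }\PP_n}\xi_n(\varphi).
\]
For $A\subseteq(0,\infty)$, let
\[
\tau^\spa(A):=\frac1{k_0!}\,\big|\{(y_2,\dots,y_{k_0})\in\R^{d(k_0-1)}\colon\xi(\{0,y_2,\dots,y_{k_0}\})\in A\}\big| .
\]
The conditions are as follows.
\begin{enumerate}[leftmargin=5em]
\item[\textbf{(INV)}] $\xi$ is translation invariant.
\item[\textbf{(POS)}] $\tau^\spa\neq0$.
\item[\textbf{(CMP)}] For large $n$, $\xi_n$ vanishes on connected sets of fewer than $k_0$ points. Also, $\xi$ vanishes on sets of $k_0$ points whose geometric graph with radius $1$ is disconnected.
\end{enumerate}
By \textbf{(CMP)}, the measure $\tau^\spa$ is finite.

\begin{theorem}[Sparse regime; {\cite[Theorem 1]{HW}}]\label{thm:sparse}
Assume \textup{\textbf{(INV)}}, \textup{\textbf{(POS)}} and \textup{\textbf{(CMP)}}. If $nr_n^d\to0$ and $\rho_n^\spa\to\infty$, then $(H_n^\spa)$ has lower large deviations with speed $\rho_n^\spa$ and reference measure $\tau^\spa$.
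\end{theorem}

\begin{remark}
Condition \textbf{(CMP)} is not listed in \cite{HW}, but the proof there uses both halves. The first is used when the boundary error is bounded by counting only components with at least $k_0$ points. Without it, isolated points near $\partial[0,1]^d$ could carry a score, and these can be far more numerous than $\rho_n^\spa$. The second is used when isolated $k_0$-tuples are identified with components. Without it, $\tau^\spa$ would count sets that never occur as components. The locality condition \textbf{(LOC)} of \cite{HW} follows from \textbf{(CMP)}. We do not need its boundedness condition \textbf{(BND)}.
\end{remark}

\subsection{Critical regime}

Here we rescale to unit intensity. Thus $\eta_n:=n^{1/d}\PP_n$ lives on a torus of volume $n$, and configurations on this torus are identified with their periodic extensions. Let $\xi(x,\varphi)\in[0,\infty]$ be a translation invariant score, defined for $x\in\R^d$ and locally finite $\varphi\subseteq\R^d$. (One may instead compute the score of $x$ on the torus from the period cell centered at $x$. The proof is the same.) For any score $f$, the two representations of \cite{HW} are
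\[
\textbf{A:}\quad S_f(W,\varphi):=\sum_{x\in\varphi\cap W}f(x,\varphi),\qquad\qquad
\textbf{B:}\quad S_f(W,\varphi):=\int_Wf(x,\varphi)\dd x .
\]
Fix one of them. With $\Lambda_L:=[-L/2,L/2)^d$, put
\[
H_n^f(\varphi):=\frac1nS_f(\Lambda_{n^{1/d}},\varphi),\qquad H_n^\cri:=H_n^\xi(\eta_n).
\]
For the law $\Q$ of a stationary point process, put $\Q[f]:=\E_\Q S_f(\Lambda_1,\cdot)$. This is the Palm integral $\Q^o[f]$ in representation \textbf A and the mean score of the origin in representation \textbf B. The specific entropy of $\Q$ is
\[
h^\cri(\Q):=\lim_{L\to\infty}L^{-d}D(\Q_L\mid\P_L).
\]
Here $D$ is relative entropy, and $\Q_L$ and $\P_L$ are the laws in $\Lambda_L$ of $\Q$ and of the unit Poisson process. The limit exists by superadditivity.

The upper bound needs one condition.
\begin{enumerate}[leftmargin=5em]
\item[\textbf{(INC)}] There are bounded scores $\xi^r\ge0$ with $\xi^r(x,\varphi)=\xi^r(x,\varphi\cap B_r(x))$ that increase pointwise to $\xi$ as $r\to\infty$.
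\end{enumerate}
The lower bound involves a stabilization radius $\mathcal R(x,\varphi)$, a function $g\colon(0,\infty)\to(0,\infty)$ and the truncated scores
\[
\xi^{M',M}(x,\varphi):=\xi(x,\varphi\cap B_{M'}(x))\wedge g(M).
\]
We abbreviate $H_n^{M',M}:=H_n^{\xi^{M',M}}$. A \emph{site} is a point of the configuration in representation \textbf A and a point of the torus in representation \textbf B.
\begin{enumerate}[leftmargin=5em]
\item[\textbf{(STA)}] For large $M$ and $n$, almost surely $\xi(x,\eta_n)=\xi^{M,M}(x,\eta_n)$ at all sites $x$ with $\mathcal R(x,\eta_n)\le M$ (at almost all such sites in representation \textbf B).
\item[\textbf{(LIM)}] $\limsup_{r\to\infty}\xi(x,\varphi\cap B_r(x))\le\xi(x,\varphi)$ for all $x$ and $\varphi$.
\end{enumerate}

Next, keep each point of $\eta_n$ independently with probability $1-1/M$, and add an independent Poisson process $\eta_n^+$ of intensity $1/M$. The result $\eta_n^M$ has the same law as $\eta_n$. Fix $m\in\N$ and $V>0$. Suppose that we are given $I_n^M$ disjoint balls of volume $V$, where the balls and their number may depend on $\eta_n$. Let $F_n^M$ be the event that no point is deleted and that $\eta_n^+$ has exactly $m$ points in each ball and none elsewhere. Given $a>0$, we require the following for all large $M$, all $M'>M$ and all large $n$.
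\begin{enumerate}[leftmargin=5em]
\item[\textbf{(SPR1)}] On $F_n^M$, every site $x$ of $\eta_n^M$ has $\mathcal R(x,\eta_n^M)\le M$.
\item[\textbf{(SPR2)}] On $\{H_n^{M',M}(\eta_n)<a\}$, we have $I_n^M\le c_M^{(1)}n$.
\item[\textbf{(SPR3)}] On $\{H_n^{M',M}(\eta_n)<a\}\cap F_n^M$, we have $H_n^{M,M}(\eta_n^M)\le H_n^{M',M}(\eta_n)+c_M^{(2)}$.
\end{enumerate}
The constants satisfy $c_M^{(1)}\log M\to0$ and $c_M^{(2)}\to0$ as $M\to\infty$.

\begin{theorem}[Critical regime; {\cite[Theorem 2]{HW}}]\label{thm:critical}
Let $a>0$. In either representation, the following hold, with infima over stationary laws.
\begin{enumerate}
\item[a)] Under \textup{\textbf{(INC)}},
\[
\limsup_{n\to\infty}\frac1n\log\P(H_n^\cri\le a)\le-\inf_{\Q\colon\Q[\xi]\le a}h^\cri(\Q).
\]
\item[b)] Under \textup{\textbf{(STA)}}, \textup{\textbf{(LIM)}} and \textup{\textbf{(SPR1)}--\textbf{(SPR3)}},
\[
\liminf_{n\to\infty}\frac1n\log\P(H_n^\cri<a)\ge-\inf_{\Q\colon\Q[\xi]<a}h^\cri(\Q).
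\]
\end{enumerate}
\end{theorem}

\begin{remark}
Our \textbf{(STA)} is the consequence of stabilization and of the bound by $g(M)$ that is used in \cite{HW}. Translation invariance and \textbf{(LIM)} are tacit there. The final dominated convergence step of that proof uses $\xi(x,\varphi\cap B_r(x))\to\xi(x,\varphi)$, which implies \textbf{(LIM)}. Some such link is necessary, because the other hypotheses of b) concern only finite and periodic configurations, whereas $\Q[\xi]$ involves others. For $F_n^M$ and \textbf{(SPR1)} we follow the text and the proof in \cite{HW}, where the displayed definitions contain misprints.
\end{remark}

\subsection{Dense regime}

Fix $k\in\N$ and $s_0\in\R$. Let $R_k(x)$ be the distance from $x$ to the $k$th nearest point of $\PP_n\setminus\{x\}$, or $\infty$ if there is no such point. Given a sequence $(a_n)$, set
\[
\rho_n^\den:=na_n^{k-1}e^{-a_n},\qquad
H_n^\den:=\frac1{\rho_n^\den}\sum_{X\in\PP_n}\big(n\kappa_dR_k(X)^d-a_n-s_0\big)_+ .
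\]
Let $\mu:=e^{-s_0}/(k-1)!$ and $\tau^\den(\mathrm ds):=\mu e^{-s}\dd s$ on $(0,\infty)$. The formulation on $[s_0,\infty)$ in \cite{HW} is obtained by the shift $x=s_0+s$.

\begin{theorem}[Dense regime; {\cite[Theorem 3]{HW}}]\label{thm:dense}
If $a_n\to\infty$ and $a_n-\log n-(k-1)\log\log n\to-\infty$, then $(H_n^\den)$ has lower large deviations with speed $\rho_n^\den$ and reference measure $\tau^\den$.
\end{theorem}

\subsection{Outline}

The only earlier proofs of these theorems known to us are those in \cite{HW}. We describe what changes in each regime and where the ingredients come from.
\begin{enumerate}
\item \emph{Critical regime.} The proof in \cite{HW} follows \cite{HJT}. It applies the process-level principle of Georgii and Zessin \cite{GZ} to truncated scores and then passes to the limit in the variational problem. We apply the classical tools behind such principles, namely entropy compactness and independent blocks \cite{FO,GZ}, directly to the event in question. The computation of the probability of $F_n^M$ is that of \cite{HW}.
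\item \emph{Sparse regime.} The proof in \cite{HW} combines the principle of Hirsch and Owada \cite{HO}, which rests on Poisson process approximation, with a resampling of boxes and four auxiliary lemmas. We replace all of this by Lemma \ref{lem:components} and a one-sided form of the G\"artner--Ellis argument \cite[Section 2.3]{DZ}. Differentiating the logarithm of the Laplace transform is the device behind Janson's inequality \cite{Janson}. Janson and Warnke \cite{JW} use Laplace transforms to obtain matching lower bounds. Bounding connected sets by spanning trees is standard in cluster expansions.
\item \emph{Dense regime.} The proof in \cite{HW} combines the principle of Hirsch, Kang and Owada \cite{HKO} with the sequential resampling mentioned above. We replace both by Lemma \ref{lem:tilt}, an instance of the Gibbs variational bound, and a second moment estimate. That estimate, Lemma \ref{lem:pairs}, is essentially a computation from \cite{HKO}, and we prove it in full.
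\end{enumerate}
Decompositions into independent blocks have a long history in this subject \cite{SY,HO,HKO}. They were recently combined with the G\"artner--Ellis theorem to study component counts in dense graphs \cite{HO26}. There the boundary is handled by exponential equivalence, which Lemma \ref{lem:tilt} lets us avoid. Tilted laws also appear in recent work on sparse systems of moving particles \cite{Duan}.

\section{Examples}\label{sec:examples}

The two critical examples in \cite{HW} are power-weighted nearest neighbor edge lengths and spherical contact distances. Both scores are translation invariant. For every $\varphi$, they satisfy $\xi(x,\varphi\cap B_r(x))=\xi(x,\varphi)$ once $r$ is large, so \textbf{(LIM)} holds.

In the sparse regime, \textbf{(CMP)} holds whenever $\xi$ is additive over components and $\xi_n$ is its toroidal version. Indeed, a disconnected set of $k_0$ points splits into smaller sets, all of score zero. Counts of connected subgraphs and edge lengths are of this type.

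In the dense regime the rate is explicit. For $\tau^\den$, the function $\psi$ in Lemma \ref{lem:laplace} is $\mu\theta/(1+\theta)$. Solving $\psi'(\theta)=a$ in \eqref{eq:duality} shows that, for $0<a<\mu$,
\[
\lim_{n\to\infty}\frac1{\rho_n^\den}\log\P(H_n^\den\le a)=-\big(\sqrt\mu-\sqrt a\big)^2 .
\]

\section{Proof of Theorem \ref{thm:critical} (critical)}\label{sec:critical}

We use three standard properties of relative entropy; see \cite[Section 6.2]{DZ} and \cite[Chapter 15]{Georgii}.
\begin{enumerate}[leftmargin=3em]
\item[(E1)] If $P=\bigotimes_iP_i$ and $Q$ has marginals $Q_i$, then $D(Q\mid P)\ge\sum_iD(Q_i\mid P_i)$, with equality if $Q$ is a product.
\item[(E2)] If $D(Q^{(n)}\mid P)$ is bounded, then the densities are uniformly integrable. Hence a subsequence converges on every event to a law $Q$, and $D(Q\mid P)\le\liminf D(Q^{(n)}\mid P)$ along it.
\item[(E3)] For $f\ge0$, we have $\E_Qf\le D(Q\mid P)+\log\E_Pe^f$. The choice $f=\one_A\log(1/P(A))$ gives $Q(A)\log(1/P(A))\le D(Q\mid P)+\log2$.
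\end{enumerate}
Applying (E3) to the number of points in a cube shows that $h^\cri(\Q)<\infty$ implies finite intensity. The lower bound uses one lemma.

\begin{lemma}[Independent blocks imitate a stationary law]\label{lem:blocks}
Let $f$ be a translation invariant score with $0\le f\le K$ and $f(x,\varphi)=f(x,\varphi\cap B_r(x))$. Let $\Q$ be stationary with intensity $\lambda$, finite specific entropy and $\Q[f]<b$. Then the events $A_n:=\{H_n^f(\eta_n)<b,\ \#\eta_n\le(\lambda+1)n\}$ satisfy
\[
\liminf_{n\to\infty}\frac1n\log\P(A_n)\ge-h^\cri(\Q).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:critical} a)]
Let $c:=\liminf_n-\frac1n\log\P(H_n^\cri\le a)$. We may assume that $c<\infty$, and we pass to a subsequence along which $c$ is the limit. It suffices to find a stationary $\Q$ with $h^\cri(\Q)\le c$ and $\Q[\xi]\le a$.

Let $\Q^{(n)}$ be the law of the periodic configuration $\eta_n$ conditioned on $\{H_n^\cri\le a\}$. This event is shift invariant, so $\Q^{(n)}$ is stationary and
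\[
\Q^{(n)}[\xi]=\E[H_n^\cri\mid H_n^\cri\le a]\le a.
\]
The relative entropy of $\Q^{(n)}$ on a period cell is $-\log\P(H_n^\cri\le a)$. Packing the cell with cubes of side $L\in\N$, we obtain from (E1) that
\[
\lfloor n^{1/d}/L\rfloor^d\,D(\Q_L^{(n)}\mid\P_L)\le-\log\P(H_n^\cri\le a).
\]
By (E2), a diagonal argument and Kolmogorov's extension theorem, a subsequence of $\Q^{(n)}$ converges on all local events to a law $\Q$, and $D(\Q_L\mid\P_L)\le cL^d$ for all $L\in\N$. Thus $\Q$ is stationary and $h^\cri(\Q)\le c$. Since $S_{\xi^r}(\Lambda_1,\cdot)$ is nonnegative and local, Fatou's lemma applied to its tail probabilities gives $\Q[\xi^r]\le\liminf_n\Q^{(n)}[\xi^r]\le a$. Monotone convergence gives $\Q[\xi]\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical} b)]
Fix a stationary $\Q$ with $h^\cri(\Q)<\infty$ and $\Q[\xi]<b<a$, and let $\lambda$ be its intensity. Take $M>V$ so large that $c_M^{(2)}<a-b$. Since $\xi^{M',M}\le g(M)$, condition \textbf{(LIM)} and the reverse Fatou lemma give an $M'>M$ with $\Q[\xi^{M',M}]<b$. Let $A_n$ be the event in Lemma \ref{lem:blocks} for $f=\xi^{M',M}$.

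On $A_n\cap F_n^M$, conditions \textbf{(SPR1)}, \textbf{(STA)} and \textbf{(SPR3)} give, almost surely,
\[
H_n^\xi(\eta_n^M)=H_n^{M,M}(\eta_n^M)\le b+c_M^{(2)}<a.
\]
On $A_n$, condition \textbf{(SPR2)} gives
\[
\P(F_n^M\mid\eta_n)=(1-1/M)^{\#\eta_n}\,e^{-n/M}\Big(\frac{(V/M)^m}{m!}\Big)^{I_n^M}\ge e^{-n\delta_M},
\]
where $\delta_M:=-(\lambda+1)\log(1-1/M)+1/M+c_M^{(1)}\log\big(m!\,(M/V)^m\big)$. As $\eta_n^M$ has the law of $\eta_n$, it follows that $\P(H_n^\cri<a)\ge e^{-n\delta_M}\P(A_n)$. By Lemma \ref{lem:blocks}, the lower limit in b) is at least $-h^\cri(\Q)-\delta_M$. Finally, $\delta_M\to0$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Pack $\lfloor n^{1/d}/L\rfloor^d$ cubes of side $L$ into the torus. Fill them with independent samples of $\Q_L$, and leave the remaining region, of volume $o(n)$, empty. By (E1), the resulting law $\widetilde\Q_n$ has entropy $nL^{-d}D(\Q_L\mid\P_L)+o(n)$ relative to the law of $\eta_n$.

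For one of the cubes $W$, let $W^-:=\{x\colon B_r(x)\subseteq W\}$. Then
\[
S_f(W,\cdot)\le S_f(W^-,\cdot)+K\,S_1(W\setminus W^-,\cdot).
\]
The right-hand side depends only on the configuration in $W$. Its mean under $\widetilde\Q_n$ is at most $L^d\big(\Q[f]+2drK(\lambda+1)/L\big)$, which is less than $bL^d$ for large $L$. The remaining region contributes $o(n)$ to $nH_n^f$. The law of large numbers, applied to these bounds and to the point counts of the cubes, gives $\widetilde\Q_n(A_n)\to1$. By (E3), $\liminf_n\frac1n\log\P(A_n)\ge-L^{-d}D(\Q_L\mid\P_L)$. Now let $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:sparse} (sparse)}\label{sec:sparse}

The first lemma reduces both Theorem \ref{thm:sparse} and Theorem \ref{thm:dense} to the computation of a Laplace transform.

\begin{lemma}[Negative exponential moments determine the lower tail]\label{lem:laplace}
Let $\tau\ne0$ be a finite measure on $(0,\infty)$, and put $\psi(\theta):=\int(1-e^{-\theta x})\,\tau(\mathrm dx)$. Let $\rho_n\to\infty$, and let $Y_n$ be random variables in $[0,\infty]$ such that
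\begin{equation}\label{eq:laplace}
\frac1{\rho_n}\log\E e^{-\theta Y_n}\to-\psi(\theta)\qquad\text{for every }\theta>0.
\end{equation}
Then $(Y_n/\rho_n)$ has lower large deviations with speed $\rho_n$ and reference measure $\tau$.
\end{lemma}

Write $\rho_n:=\rho_n^\spa$ and $Y_n:=\rho_nH_n^\spa$. For $t\ge0$, let $Z_n(t):=\E e^{-tY_n}$, and let $\P_t$ be the law with density $e^{-tY_n}/Z_n(t)$. Define a measure $\nu_n$ on the connected finite subsets of the torus by
\[
\int f\dd\nu_n:=\sum_{j\ge1}\frac{n^j}{j!}\int f(\{x_1,\dots,x_j\})\one\big\{\{x_1,\dots,x_j\}\text{ is connected}\big\}\dd x_1\cdots\mathrm dx_j .
\]
Put $U(\varphi):=\bigcup_{x\in\varphi}B_{r_n}(x)$ and $p_t(\varphi):=\P_t\big(\PP_n(U(\varphi))=0\big)$.

\begin{lemma}[Components under the tilted law]\label{lem:components}
For every $t\ge0$ and $f\ge0$,
\begin{equation}\label{eq:components}
\E_t\sum_{\varphi\text{ component of }\PP_n}f(\varphi)=\int f(\varphi)\,e^{-t\xi_n(\varphi)}\,p_t(\varphi)\,\nu_n(\mathrm d\varphi).
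\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Let $\e_n:=e\kappa_dnr_n^d$, which tends to $0$. A connected set of $j$ labeled points contains one of the $j^{j-2}$ spanning trees. Since $j^{j-1}/j!\le e^{j-1}$,
\[
j\,\nu_n(\#\varphi=j)\le\frac{n^j}{j!}\,j^{j-1}(\kappa_dr_n^d)^{j-1}\le n\e_n^{j-1}.
\]
Hence, for large $n$,
\begin{equation}\label{eq:trees}
\int\#\varphi\,\nu_n(\mathrm d\varphi)\le2n,\qquad\nu_n(\#\varphi>k_0)\le2n\e_n^{k_0}=o(\rho_n).
\end{equation}

We apply \eqref{eq:components} twice. First take $f(\varphi)=\varphi(U)$ for a Borel set $U$. As $\nu_n$ is translation invariant,
\[
\E_t\,\PP_n(U)\le\int\varphi(U)\,\nu_n(\mathrm d\varphi)=|U|\int\#\varphi\,\nu_n(\mathrm d\varphi)\le2n|U|.
\]
By Markov's inequality, $p_t(\varphi)\ge1-k_0\e_n$ for all $t\ge0$ and all $\varphi$ with $k_0$ points.

Next take $f=\xi_n$. For $t>0$, the left-hand side of \eqref{eq:components} is then $\E_tY_n=-(\log Z_n)'(t)$. Moreover, $Z_n$ is continuous at $0$ because $Y_n$ is finite. Integrate over $t\in(0,\theta)$ and use $\int_0^\theta xe^{-tx}\dd t=1-e^{-\theta x}\le1$. Sets with fewer than $k_0$ points contribute nothing, by \textbf{(CMP)}, so
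\begin{equation}\label{eq:sandwich}
(1-k_0\e_n)\,\Psi_n\le-\log Z_n(\theta)\le\Psi_n+\nu_n(\#\varphi>k_0),
\qquad\Psi_n:=\int_{\#\varphi=k_0}\big(1-e^{-\theta\xi_n(\varphi)}\big)\,\nu_n(\mathrm d\varphi).
\end{equation}

To evaluate $\Psi_n$, substitute $x_i=x_1+r_ny_i$ for $2\le i\le k_0$. If $x_1$ is at distance more than $k_0r_n$ from $\partial[0,1]^d$, then \textbf{(INV)} gives $\xi_n(\varphi)=\xi(\{0,y_2,\dots,y_{k_0}\})$. By \textbf{(CMP)}, such an $x_1$ contributes exactly $\rho_n\psi(\theta)$, with $\psi$ defined from $\tau^\spa$. The other $x_1$ form a set of volume $O(r_n)$, and each contributes $O(\rho_n)$. Hence $\Psi_n=\rho_n(\psi(\theta)+o(1))$. Now \eqref{eq:trees} and \eqref{eq:sandwich} give \eqref{eq:laplace}, and Lemma \ref{lem:laplace} applies.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:components}]
A connected set $\varphi$ disjoint from $\PP_n$ is a component of $\PP_n\cup\varphi$ exactly when $\PP_n(U(\varphi))=0$. In that case the other components are those of $\PP_n$, so $Y_n(\PP_n\cup\varphi)=Y_n(\PP_n)+\xi_n(\varphi)$. The Mecke formula therefore gives
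\[
\E\Big[e^{-tY_n}\sum_{\varphi\text{ component of }\PP_n}f(\varphi)\Big]
=\int f(\varphi)\,e^{-t\xi_n(\varphi)}\,\E\big[e^{-tY_n}\one\{\PP_n(U(\varphi))=0\}\big]\,\nu_n(\mathrm d\varphi).
\]
Divide by $Z_n(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
The derivative $\psi'(\theta)=\int xe^{-\theta x}\,\tau(\mathrm dx)$ decreases continuously from $T(\tau)\in(0,\infty]$ to $0$ as $\theta$ runs through $(0,\infty)$. For $u,y\ge0$ we have $u\log u-u+1+yu\ge1-e^{-y}$, with equality at $u=e^{-y}$. Taking $y=\theta x$ and integrating gives
\begin{equation}\label{eq:duality}
h(\sigma\mid\tau)+\theta T(\sigma)\ge\psi(\theta),
\end{equation}
with equality for $\tau_\theta:=e^{-\theta x}\tau$. Note that $T(\tau_\theta)=\psi'(\theta)$.

\emph{Upper bound.} For $a<0$ the event is empty, and for $a\ge T(\tau)$ the infimum is $0$. In the remaining cases, Markov's inequality bounds the left-hand side of \eqref{eq:upper} by $\theta a-\psi(\theta)$ for every $\theta>0$. If $a>0$, choose $\theta$ with $\psi'(\theta)=a$, so that this bound equals $-h(\tau_\theta\mid\tau)$. If $a=0$, let $\theta\to\infty$ to obtain $-\tau((0,\infty))=-h(0\mid\tau)$.

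\emph{Lower bound.} Let $\theta>0$ satisfy $b:=\psi'(\theta)<a$, and let $0<\e<a-b$. Let $\P_\theta$ be the law with density proportional to $e^{-\theta Y_n}$. For $|t|<\theta$, we have $\rho_n^{-1}\log\E_\theta e^{tY_n}\to\psi(\theta)-\psi(\theta-t)$, and this limit is $tb+o(t)$ as $t\to0$. Markov's inequality with small $t$ of either sign shows that $\P_\theta(|Y_n/\rho_n-b|<\e)\to1$. Therefore
\[
\P(Y_n/\rho_n<a)\ge(1-o(1))\,e^{\theta(b-\e)\rho_n}\,\E e^{-\theta Y_n}.
\]
Letting $\e\to0$, we see that the left-hand side of \eqref{eq:lower} is at least $\theta\psi'(\theta)-\psi(\theta)$. If $a>T(\tau)$, let $\theta\to0$ to obtain the lower bound $0$. Otherwise, given $\sigma$ with $T(\sigma)<a$, choose $\theta$ with $T(\sigma)\le\psi'(\theta)<a$. Then $\theta\psi'(\theta)-\psi(\theta)\ge-h(\sigma\mid\tau)$ by \eqref{eq:duality}.
\end{proof}

\section{Proof of Theorem \ref{thm:dense} (dense)}\label{sec:dense}

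We again verify \eqref{eq:laplace}. The following inequality takes the place of the sprinkling construction.

\begin{lemma}[Interaction between boxes costs a first moment]\label{lem:tilt}
Let $\omega_1,\dots,\omega_N$ be independent. Let $Y=\sum_JY_J$, where $J$ runs through the nonempty subsets of $\{1,\dots,N\}$ and $Y_J\in[0,\infty)$ is a function of $(\omega_i)_{i\in J}$. Let $\theta>0$, and suppose that $z:=\E e^{-\theta Y_{\{i\}}}$ does not depend on $i$. Then
\[
0\le N\log z-\log\E e^{-\theta Y}\le\theta\sum_{\#J\ge2}z^{-\#J}\,\E Y_J .
\]
\end{lemma}

Write $\rho_n:=\rho_n^\den$ and $v:=a_n+s_0$. Then $v\to\infty$, $v=O(\log n)$ and $\rho_n=o(n)$. Also $\rho_n\to\infty$. Indeed, for large $n$ we have $\rho_n\ge\sqrt n$ if $a_n\le\frac12\log n$, and $\rho_n\ge2^{1-k}n(\log n)^{k-1}e^{-a_n}$ otherwise. Let $r(u):=(u/(n\kappa_d))^{1/d}$, so that a point $X$ with score $s>0$ has $R_k(X)=r(v+s)$. Let $q_j(u)$ be the probability that a Poisson variable of mean $u$ is at most $j$, with $q_{-1}:=0$. Constants $c,C>0$ depend only on $d$, $k$ and $s_0$, and $n$ is always large.

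Partition the torus into
\[
N:=\lfloor(n/v^2)^{1/d}\rfloor^d\sim n/v^2
\]
congruent half-open cubes, called boxes. A box is much larger than a ball of radius $r(v)$, yet it rarely contains a point of positive score, because $\rho_n/N\to0$.

\begin{lemma}[Two large balls rarely share a box]\label{lem:pairs}
Let $\Pi_n$ be the number of ordered pairs of distinct points of $\PP_n$ that lie in the same box and both have $R_k>r(v)$. Then $\E\Pi_n=o(\rho_n)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Fix $\theta>0$, and define $\psi$ from $\tau^\den$. Let $Y$ be the sum of the scores of the points $X$ with $R_k(X)<1/2$. By the Mecke formula,
\[
\P(Y\ne\rho_nH_n^\den)\le nq_{k-1}(n\kappa_d2^{-d})\le e^{-cn}.
\]
Since $\rho_n=o(n)$, it suffices to prove \eqref{eq:laplace} for $Y$.

For a set $J$ of boxes, let $Y_J$ be the part of $Y$ that comes from points whose ball $B_{R_k(X)}(X)$ meets exactly the boxes in $J$. The configuration in these boxes determines $Y_J$, since a $k$-nearest neighbor ball is determined by the points inside it. So Lemma \ref{lem:tilt} applies, with $\omega_i$ the configuration in the $i$th box. We shall show that
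\begin{equation}\label{eq:goal}
N\log z=-\rho_n(\psi(\theta)+o(1))\qquad\text{and}\qquad\sum_{\#J\ge2}z^{-\#J}\,\E Y_J=o(\rho_n).
\end{equation}
Together with Lemmas \ref{lem:tilt} and \ref{lem:laplace}, this proves the theorem.

For fixed $x$, the variable $n\kappa_dR_k(x)^d$ has the Gamma density $u^{k-1}e^{-u}/(k-1)!$ on $(0,n\kappa_d2^{-d})$. By the Mecke formula, the pairs $(X,s)$ formed by a point contributing to $Y$ and its score $s>0$ have intensity measure $\rho_nw_n(s)\dd x\dd s$, where
\[
w_n(s):=\mu\Big(\frac{v+s}{a_n}\Big)^{k-1}e^{-s}\,\one\{r(v+s)<1/2\}.
\]
We have $w_n(s)\to\mu e^{-s}$ and $w_n(s)\le C(1+s)^{k-1}e^{-s}$. Let $j_n(x,s)$ be the number of boxes that meet $B_{r(v+s)}(x)$. The ratio of this radius to the side of a box is at most $\gamma_n(s):=\big((v+s)/(\kappa_dv^2)\big)^{1/d}$. Hence
\begin{equation}\label{eq:boxes}
j_n(x,s)\le(2+2\gamma_n(s))^d\le C(1+s),\qquad|\{x\colon j_n(x,s)\ge2\}|\le2d\gamma_n(s),
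\end{equation}
and $\gamma_n(s)\to0$ for each fixed $s$.

For the first half of \eqref{eq:goal}, recall the Bonferroni inequalities
\[
0\le\sum_lu_l-\Big(1-\prod_l(1-u_l)\Big)\le\sum_{l<l'}u_lu_{l'}\qquad(0\le u_l\le1).
\]
Apply them with $u_l=1-e^{-\theta s_l}$, where the $s_l$ are the positive scores making up $Y_{\{i\}}$. Taking expectations and summing over $i$ gives
\[
N(1-z)=\rho_n\iint(1-e^{-\theta s})\,\one\{j_n(x,s)=1\}\,w_n(s)\dd x\dd s+O(\E\Pi_n).
\]
By \eqref{eq:boxes}, dominated convergence and Lemma \ref{lem:pairs}, this equals $\rho_n(\psi(\theta)+o(1))$. As $\rho_n/N\to0$, we get $z\to1$, and the first half follows.

For the second half, the same intensity formula gives
\[
\sum_{\#J\ge2}z^{-\#J}\,\E Y_J=\rho_n\iint s\,z^{-j_n(x,s)}\,\one\{j_n(x,s)\ge2\}\,w_n(s)\dd x\dd s .
\]
Since $z\to1$, the first bound in \eqref{eq:boxes} gives $z^{-j_n(x,s)}\le e^{(1+s)/2}$ for all $x$ and $s$ once $n$ is large. The double integral is then at most $C\int_0^\infty\min(\gamma_n(s),1)(1+s)^ke^{-s/2}\dd s$, which tends to $0$ by dominated convergence.
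\end{proof}

We finish with the proofs of the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
Let $\Q$ be the law with density $\prod_i(e^{-\theta Y_{\{i\}}}/z)$, and let $Y':=\sum_{\#J\ge2}Y_J\ge0$. Then $\E e^{-\theta Y}=z^N\E_\Q e^{-\theta Y'}$, and Jensen's inequality gives $e^{-\theta\E_\Q Y'}\le\E_\Q e^{-\theta Y'}\le1$. Under $\Q$, the law of $(\omega_i)_{i\in J}$ has density $\prod_{i\in J}(e^{-\theta Y_{\{i\}}}/z)\le z^{-\#J}$ with respect to its original law. Hence $\E_\Q Y_J\le z^{-\#J}\E Y_J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pairs}]
Write $r:=r(v)$, and let $x$ and $y$ be points of one box at distance $tr$. Consider a line parallel to $y-x$ that passes within $r/2$ of $x$. It meets $B_r(x)$ and $B_r(y)$ in two intervals of the same length, at least $r$, which are shifted by $tr$. Integrating over these lines gives
\[
n|B_r(y)\setminus B_r(x)|\ge cv\min(t,1).
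\]

Suppose that $x$ and $y$ both have $R_k>r$ in $\PP_n\cup\{x,y\}$. Then $\PP_n$ has at most $k-1$ points in each of the disjoint sets $B_r(x)$ and $B_r(y)\setminus B_r(x)$. If $t\le1$, it has at most $k-2$ points in $B_r(x)$, since $y$ is then one of the neighbors of $x$. Apply the Mecke formula, and use polar coordinates for $t\le1$. This yields
\[
\E\Pi_n\le nq_{k-1}(v)\cdot\frac nN\,q_{k-1}(cv)+nq_{k-2}(v)\cdot vd\int_0^1t^{d-1}q_{k-1}(cvt)\dd t .
\]
In the first term, $nq_{k-1}(v)=O(\rho_n)$ and $(n/N)q_{k-1}(cv)\sim v^2q_{k-1}(cv)\to0$. In the second term, $nq_{k-2}(v)=O(\rho_n/v)$, and the other factor is at most $(d/c)\int_0^\infty q_{k-1}(u)\dd u=dk/c$. Both terms are $o(\rho_n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\newblock \emph{Large Deviations Techniques and Applications}.
\newblock Springer, second edition, 1998.

\bibitem{Duan}
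C.~Duan, P.~de Dios Andres, M.~Pandey, M.~A. Ramos Docampo, B.~St\"adler and C.~Hirsch.
\newblock Large deviations for sparse systems of moving particles.
\newblock arXiv:2609.39699, 2026.

\bibitem{FO}
H.~F\"ollmer and S.~Orey.
\newblock Large deviations for the empirical field of a Gibbs measure.
\newblock \emph{Ann. Probab.}, 16:961--977, 1988.

\bibitem{Georgii}
H.-O. Georgii.
\newblock \emph{Gibbs Measures and Phase Transitions}.
\newblock De Gruyter, second edition, 2011.

\bibitem{GZ}
H.-O. Georgii and H.~Zessin.
\newblock Large deviations and the maximum entropy principle for marked point random fields.
\newblock \emph{Probab. Theory Related Fields}, 96:177--204, 1993.

\bibitem{HJT}
C.~Hirsch, B.~Jahnel and A.~T\'obi\'as.
\newblock Lower large deviations for geometric functionals.
\newblock \emph{Electron. Commun. Probab.}, 25, paper no.~41, 2020.

\bibitem{HKO}
C.~Hirsch, T.~Kang and T.~Owada.
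\newblock Large deviations for the volume of $k$-nearest neighbor balls.
\newblock \emph{Electron. J. Probab.}, 28, 2023. arXiv:2210.12423.

\bibitem{HO}
C.~Hirsch and T.~Owada.
\newblock Large deviation principle for geometric and topological functionals and associated point processes.
\newblock \emph{Ann. Appl. Probab.}, 33, 2023. arXiv:2201.07276.

\bibitem{HO26}
C.~Hirsch and T.~Owada.
\newblock Large deviation principles for component counts in the dense regime.
\newblock arXiv:2611.24729, 2026.

\bibitem{HW}
C.~Hirsch and D.~Willhalm.
\newblock Lower large deviations for geometric functionals in sparse, critical and dense regimes.
\newblock arXiv:2304.12832, 2023.

\bibitem{Janson}
S.~Janson.
\newblock Poisson approximation for large deviations.
\newblock \emph{Random Structures Algorithms}, 1:221--229, 1990.

\bibitem{JW}
S.~Janson and L.~Warnke.
\newblock The lower tail: Poisson approximation revisited.
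\newblock \emph{Random Structures Algorithms}, 48:219--246, 2016.

\bibitem{LP}
G.~Last and M.~Penrose.
\newblock \emph{Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\bibitem{SY}
T.~Sepp\"al\"ainen and J.~E. Yukich.
\newblock Large deviation principles for Euclidean functionals and other nearly additive processes.
\newblock \emph{Probab. Theory Related Fields}, 120:309--345, 2001.

\end{thebibliography}

\end{document}
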